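\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Theorem}{Theorem}
\newenvironment{Proof}{\begin{trivlist}\item[]\textbf{Proof. }}%
 {\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}

\def\Re{\mathop\mathrm{Re}\nolimits}
\def\Im{\mathop\mathrm{Im}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vs}{v^\mathrm{s}}
\newcommand{\vu}{v^\mathrm{u}}
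\newcommand{\Wcu}{W^\mathrm{cu}}
\newcommand{\uT}{u_\mathrm{Tur}}
\newcommand{\jb}{\bar\jmath}

\begin{document}

\title{Existence and global structure of snaking contact defects\\ in reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-periodic contact defects in which a long stretch of Turing stripes is embedded in an oscillating background. Roberts and Sandstede showed that such defects snake if a suitable loop of fronts connects the two states, a hypothesis that had not been verified for any equation. We prove that contact defects do snake. We give an explicit polynomial system with four components, stable Turing patterns and stable oscillations, for which we compute the snaking interval to leading order. We also prove that snaking occurs in an open set of two-component systems. Both results rest on a sharper form of the conditional theory: all contact defects near a transverse loop of fronts are described by one scalar equation, which remains valid at folds and pitchforks. This equation yields the whole bifurcation diagram. The speed of an asymmetric defect is given by an integral of the phase-diffusion coefficient of the stripes.
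\end{abstract}

\section{Introduction}

Near a point where a Turing and a Hopf instability meet, stationary stripes and homogeneous oscillations can coexist in different parts of one domain. The one-dimensional spirals observed in the chemical experiments of \cite{perraud} are of this kind. Such states are \emph{defects} in the sense of \cite{SS04}: they are time-periodic in a comoving frame and converge to wave trains in the far field. This paper concerns \emph{contact defects}, whose speed equals the group velocity of the wave train at both ends. A standing contact defect approaches a homogeneous oscillation at an algebraic rate. It is called a target if its two sides oscillate in phase, and a spiral if they oscillate in antiphase.

Tzou et al.\ \cite{tzou} computed defects with a Turing core in the Brusselator and found that they snake: the solution branch passes back and forth across a parameter interval, and the core gains stripes as it does so. Related computations appear in \cite{alsaadi}.

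For stationary patterns, snaking is well understood. Beck et al.\ \cite{beck} derived the snakes-and-ladders diagram of localized rolls from a loop of fronts, and Aougab et al.\ \cite{aougab} showed how the topology of the loop decides between snakes and isolas. The effects of breaking reversibility or the conservation law were studied in \cite{SX,BD,KV}. Recently, van den Berg, Duchesne and Lessard \cite{BDL} verified the front hypothesis for stationary solutions of the Swift--Hohenberg and Gray--Scott equations by computer-assisted proofs.

Roberts and Sandstede \cite{RS} extended the theory to contact defects. Assuming a loop of fronts between oscillations and stripes, they constructed four snaking branches of targets and spirals. They also discovered traveling defects with an arbitrary phase offset between the two far fields. Their results leave two questions open. First, as they stress, the hypotheses were not known to hold for any reaction-diffusion system. Second, their asymmetric defects are constructed only where neither front is at a fold, so the analysis does not show how the different families are joined. We answer both questions.

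\subsection{Main Results}

Our first result concerns a cubic-quintic Ginzburg--Landau oscillator $A\in\C$ coupled to an activator-inhibitor pair $(U,V)\in\R^2$,
\begin{equation}\label{e:ex}
\begin{aligned}
A_t&=A_{xx}+\rmi\Omega A+(1-|A|^2)\left[3|A|^2-1+\varepsilon\mu+U+\rmi\gamma(2-3|A|^2)\right]A,\\
U_t&=U_{xx}+\left(3+\varepsilon^2(1-2|A|^2)\right)U-4V-U^3,\\
V_t&=4(V_{xx}-V+U).
\end{aligned}
\end{equation}
The bifurcation parameter is $\mu\in[-1,1]$. We write $n$ for the number of stripes in the core and set $S^1=\R/2\pi\Z$.

\begin{Theorem}[Snaking in an Explicit System]\label{t:ex}
There are $\varepsilon_0,\Omega_0>0$, and for each $\varepsilon\in(0,\varepsilon_0)$ a number $\gamma_0(\varepsilon)>0$, such that the following holds for $\Omega\geq\Omega_0$ and $0<\gamma<\gamma_0(\varepsilon)$. The oscillation $(\rme^{\rmi\Omega t},0,0)$ and a family of Turing patterns with $A=0$ are spectrally stable. For all large $n$, these states form the background and the core of contact defects of \eqref{e:ex}, which are organized as follows.
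\begin{compactenum}[(i)]
\item The symmetric defects form four unbounded branches, two of targets and two of spirals. The folds on each branch are nondegenerate and converge exponentially in $n$ to the two values
\[
\mu_\pm=\pm\mu_*+\bigo(\varepsilon),\qquad \mu_*=\frac{\pi\sqrt5}{4\sqrt3\,\sinh(\pi/2)}\approx0.44 .
\]
\item Away from the folds, these branches lie on tubes of defects that realize every phase offset $\theta\in S^1$ and have exponentially small speed.
\item The two target branches are joined at pitchforks by infinitely many rungs of asymmetric defects, and so are the two spiral branches. Away from their ends, the rungs extend to every phase offset. Each rung carries defects whose speed is of exact order $1/n$.
\item All these defects with $n$ sufficiently large lie in one connected set.
\end{compactenum}
Statements (i)--(iv) persist, with slightly changed $\mu_\pm$, under small smooth perturbations of the diffusion coefficients and the nonlinearity.
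\end{Theorem}

The theory in \cite{RS} is formulated for two components, the smallest number for which the kinetics can oscillate. Snaking occurs in this class as well.

\begin{Theorem}[Snaking with Two Components]\label{t:two}
There is a nonempty open set of systems $u_t=Du_{xx}+f(u;\mu)$ with $u\in\R^2$ and $D$ positive diagonal, including systems with polynomial $f$, with the following property. There are numbers $\mu_-<\mu_+$ and four unbounded branches of contact defects with Turing cores, two of targets and two of spirals, each of which crosses every compact subinterval of $(\mu_-,\mu_+)$ infinitely often. For almost every $\mu\in(\mu_-,\mu_+)$ and every phase offset, there are infinitely many contact defects whose two interfaces resemble the same front, and infinitely many whose interfaces resemble different fronts.
\end{Theorem}

We deduce both results from Theorems~\ref{t:red} and~\ref{t:diag} in Section~\ref{s:setup}, which apply to any system with a transverse loop of fronts. They strengthen the theorems of \cite{RS} in three ways. They capture all contact defects near the loop, including those at folds and pitchforks. They require no condition on the leading hyperbolic Floquet exponents of the stripes, and the loop need not be a graph over the phase. Finally, they identify the speed of a defect whose interfaces select the wavenumbers $\kappa_1$ and $\kappa_2$ as
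\begin{equation}\label{e:law}
c=-\frac1{2\pi n}\int_{\kappa_1}^{\kappa_2}d(\kappa)\,\rmd\kappa+\bigo(n^{-2}),
\end{equation}
where $d$ is the phase-diffusion coefficient of the stripes. We do not verify the hypotheses for the Brusselator itself, and we do not study the stability of the defects.

\subsection{Paper Outline}

Section~\ref{s:int} explains the ideas. Section~\ref{s:sd} describes the spatial dynamics near wave trains and Turing patterns. Section~\ref{s:setup} contains the hypothesis on fronts and the general theorems, which are proved in Sections~\ref{s:red} and~\ref{s:diag}. Theorems~\ref{t:ex} and~\ref{t:two} are proved in Sections~\ref{s:ex} and~\ref{s:two}, and Section~\ref{s:disc} lists open problems.

\section{Intuition and the Geometry of Phase Space}\label{s:int}

As in \cite{SS04,RS}, we use $x$ as the evolution variable on a space of time-periodic functions. The oscillation becomes a circle of equilibria, and the Turing patterns fill a cylinder of periodic orbits. A defect leaves the circle along one front, winds $n$ times around the cylinder, and returns along the mirror image of a second front.

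Slow modulations of the stripe phase obey $\varphi_t=d(\kappa)\varphi_{xx}$ with $\kappa=\varphi_x$. In a frame of speed $c$ this becomes $d(\kappa)\kappa_x=-c\kappa$, and integrating across the core suggests \eqref{e:law}. We therefore treat the wavenumbers at the two ends of the core as data and solve for $c$. We also give each half of the defect its own copy of $\mu$. Nothing then degenerates at a fold, and the only equation left says that the two copies agree.

The difficulty in finding examples is that close to onset the pinning of a front is smaller than any power of the amplitude. In \eqref{e:ex} we avoid this by keeping the interface as thin as a stripe. The oscillator acts on the stripes like the parameter jump studied by Scheel and Weinburd \cite{SW}, and the pinning is an explicit Fourier coefficient. For two components we do work near onset. There we show that the pinning, however small, cannot vanish for all nearby nonlinearities. In both examples we obtain the contact tail by adding small imaginary coefficients to a real Ginzburg--Landau equation, as in the examples of \cite{SS04}.

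\section{Spatial Dynamics of Wave Trains and Turing Patterns}\label{s:sd}

Consider $u_t=D(\mu)u_{xx}+f(u;\mu)$ with $u\in\R^N$ and $\mu$ in a compact interval $J$, where $D$ is positive diagonal and $D,f$ are $C^\infty$. Solutions $u(x-ct,\omega t)$ that are $2\pi$-periodic in $\tau=\omega t$ satisfy
\begin{equation}\label{e:F}
\mathcal F:=D(\mu)u_{xx}+cu_x+f(u;\mu)-\omega u_\tau=0.
\end{equation}
Let $\mathcal H([a,b])$ be the space of functions with $u,u_{xx},u_\tau\in L^2([a,b]\times S^1)$. It embeds into $C^0$, so $\mathcal F:\mathcal H\to L^2$ is smooth in $u$ and in all parameters. The Cauchy data $\bu(x)=(u,u_x)(x,\cdot)$ range over the phase space $\mathcal X=H^{3/4}(S^1)\times H^{1/4}(S^1)$. The time shifts $\Gamma_\theta u=u(\cdot,\cdot+\theta)$ preserve \eqref{e:F}. The reflection $x\mapsto-x$ acts on $\mathcal X$ by $\mathcal R(u,u_x)=(u,-u_x)$ and changes the sign of $c$.

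Below, \emph{smooth} means $C^r$ for a fixed large $r$, and we do not keep track of the finitely many derivatives that are lost. Smallness of perturbations refers to the $C^r$ norm on compact sets.

\subsection{Wave Trains}

\begin{Hypothesis}[Background Oscillations]\label{h:osc}
There is a homogeneous oscillation of minimal period $2\pi/\omega_0(\mu)$, smooth in $\mu\in J$, whose Floquet multiplier $1$ for the kinetics is algebraically simple. The linearization of \eqref{e:F} about it, with $c=0$ and $\omega=\omega_0$, has no spatial eigenvalue on the imaginary axis except zero, which has algebraic multiplicity two. The dispersion relation $\omega_\mathrm{nl}(k)$ of the accompanying wave trains satisfies $\omega_\mathrm{nl}''(0)\neq0$.
\end{Hypothesis}

This holds under the stability assumptions of \cite{RS}; see \cite[\S3.3 and Lemma~3.6]{SS04}. The time shifts of the oscillation form a circle $\mathcal E(\mu)\subset\mathcal X$. For $p=(\mu,c)$ with $c$ small, let $k(p)$ be the small solution of $\omega_\mathrm{nl}'(k)=c$. From now on we set
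\[
\omega=\omega(p):=\omega_\mathrm{nl}(k(p))-ck(p)=\omega_0(\mu)+\bigo(c^2),
\]
which is even in $c$. A \emph{contact defect} is a solution of \eqref{e:F} that converges to the orbit of the wave train with wavenumber $k(p)$ as $x\to\pm\infty$. We use the following known facts; see \cite[Theorem~5.1]{SS04}, \cite[\S8]{DSSS} and the summary in \cite{IS}. Parameters in the principal part are handled by maximal regularity, as in \cite{mielke}.

\begin{Lemma}[Far Field]\label{l:far}
In a neighborhood of $\mathcal E(\mu)$ there is a $\Gamma$-invariant center-unstable manifold $\Wcu(p)$, smooth in $p$, with the following properties.
\begin{compactenum}[(i)]
\item It contains every solution that stays in the neighborhood for $x\leq0$. Along such a solution, its tangent space consists of the data of the solutions of the linearized equation that are $\bigo(\rme^{\eta|x|})$ for $x\leq0$, where $\eta>0$ is small. The same is true if parameters are included among the variables.
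\item It is fibered over a two-dimensional center manifold, and each orbit approaches the orbit of its base point exponentially as $x$ decreases. Modulo $\Gamma$, the center flow is $k_x=g_0(k,p)(k-k(p))^2$ with $g_0\neq0$.
\end{compactenum}
\end{Lemma}

An orbit in $\Wcu(p)$ thus converges to the wave train at a non-exponential rate as $x\to-\infty$ exactly when its base point satisfies $g_0\cdot(k-k(p))>0$. This condition is open in the initial point and in $p$.

\subsection{Turing Patterns}

\begin{Hypothesis}[Turing Family]\label{h:tur}
There is a smooth family of stationary solutions $\uT(\kappa x;\kappa,\mu)$ for $(\kappa,\mu)\in K\times J$, where $K\subset(0,\infty)$ is a compact interval and the profile $\uT(\varphi)$ is even with minimal period $2\pi$. The linearization of \eqref{e:F} with $c=0$ about each of them has no spatial Floquet exponent on the imaginary axis except zero, which has algebraic multiplicity two. Zero is an algebraically simple eigenvalue of $\mathcal L=D\partial_x^2+f_u(\uT)$ on $2\pi/\kappa$-periodic functions.
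\end{Hypothesis}

Both hypotheses extend to slightly larger intervals $K'$ and $J'$. For each $\mu$, the patterns form a cylinder in $\mathcal X$. If $\psi$ spans the periodic kernel of $\mathcal L^*$, the phase-diffusion coefficient is
\begin{equation}\label{e:d}
d(\kappa,\mu)=\frac{\langle\psi,D(\partial_\varphi\uT+2\kappa\partial_\kappa\partial_\varphi\uT)\rangle}{\langle\psi,\partial_\varphi\uT\rangle},
\end{equation}
where the brackets denote the mean of the scalar product over a period. The denominator is nonzero by algebraic simplicity.

Since \eqref{e:F} is ill-posed in $x$, we write the return map near the cylinder in Shilnikov's cross form. Pairs carry the maximum norm.

\begin{Lemma}[Return Map]\label{l:cross}
The coefficient $d$ does not vanish. There are an odd integer $m$, a Hilbert space $E$ with an isometric action of $\Gamma$, and smooth hypersurfaces $\Sigma(I,\vs,\vu;p)$ transverse to the Turing orbits at phase zero. They are parametrized by small $\vs,\vu\in E$ and by
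\[
I=I(\kappa,\mu):=-\frac1{2\pi m}\int_{\min K}^\kappa d(\tilde\kappa,\mu)\,\rmd\tilde\kappa .
\]
The parametrization is $\Gamma$-equivariant, and $\mathcal R\Sigma(I,\vs,\vu;\mu,c)=\Sigma(I,\vu,\vs;\mu,-c)$. For small $c$ and small $\xi=(\vs,\vu_+)$, exactly one solution close to $m$ periods of the Turing pattern runs from a point $\Sigma(I,\vs,\vu;p)$ to a point $\Sigma(I_+,\vs_+,\vu_+;p)$. Its length $\ell(I,\xi,p)$ is smooth, and
\begin{equation}\label{e:cross}
I_+=I+c+e(I,\xi,p),\qquad(\vs_+,\vu)=\Lambda(I,\xi,p).
\end{equation}
Here $e$ and $\Lambda=(\Lambda^\mathrm s,\Lambda^\mathrm u)$ are smooth, $\Lambda(I,0,p)=0$, $\|\partial_\xi\Lambda\|\leq\frac18$, and $e(I,0,p)=c^2e_1(I,p)$ with $e_1$ smooth.
\end{Lemma}

\begin{Proof}
The cylinder lies in the space $\R^{2N}$ of $\tau$-independent data, on which \eqref{e:F} is an ODE. It is normally hyperbolic there, with at most linear growth in its tangent directions. By \cite{fenichel} it persists for small $c$ as a smooth locally invariant cylinder. We choose it so that $\mathcal R$ maps the cylinder for $c$ to the one for $-c$, and we let $\mathbf m(\kappa,p)$ be its point over phase zero.

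Hypothesis~\ref{h:tur} gives an exponential trichotomy in $\mathcal X$ along each pattern \cite{SS01}. Its projections are smooth in $(\kappa,\mu)$ and commute with $\Gamma$. Parallel transport over the rectangle $K'\times J'$ therefore gives smooth equivariant isomorphisms $T(\kappa,\mu)$ from a fixed space $E$ onto the stable subspace at phase zero. We set $\Sigma=\mathbf m+T\vs+\mathcal RT\vu$, using $\kappa$ in place of $I$ for the moment.

Consider the boundary-value problem in the statement, with the length as an additional unknown. Its linearization at $\xi=0$, $c=0$ prescribes the center and stable components on the left and the unstable component on the right. By the trichotomy it is invertible, and $(\vs_+,\vu)$ is exponentially small in $m$ relative to $\xi$. We fix a large odd $m$ and apply the Implicit Function Theorem. For $\xi=0$ the solution lies on the perturbed cylinder, so that $\Lambda=0$ and $\kappa_+-\kappa=c\,h(\kappa,p)$ with $h$ smooth.

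It remains to show that $d\neq0$ and $h(\kappa,\mu,0)=-2\pi m/d$. Write $U(x)=\uT(\kappa x;\kappa,\mu)$ and $\mathcal B(v)=\psi\cdot Dv_x-\psi_x\cdot Dv$, so that $\mathcal B(v)_x=\psi\cdot\mathcal Lv$. Then $\mathcal B$ is constant on solutions of $\mathcal Lv=0$ and vanishes on the hyperbolic ones. Over a period, $\partial_\kappa U$ gains a nonzero multiple of $U_x$, so $\mathcal B(U_x)=0$. Since $\psi\neq0$, it follows that $\mathcal B(\partial_\kappa U)\neq0$. Averaging over a period shows that $\mathcal B(\partial_\kappa U)$ is the numerator in \eqref{e:d}. Finally, the $c$-derivative $v$ of the solution with $\xi=0$ satisfies $\mathcal Lv=-U_x$ at $c=0$. Over $m$ periods, its data change by those of $h\,\partial_\kappa U$ plus a multiple of $U_x$. Hence $h\,\mathcal B(\partial_\kappa U)=-2\pi m\langle\psi,\partial_\varphi\uT\rangle$, as required.
\end{Proof}

\section{Set up and Hypotheses}\label{s:setup}

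Our global assumption is the time-periodic analogue of a loop of regular fronts in the stationary theory \cite{aougab,BDL}.

\begin{Hypothesis}[Loop of Fronts]\label{h:loop}
There is a smooth family of solutions $u_s$, $s\in S^1$, of \eqref{e:F} with $p=(z(s),0)$. No two of the pairs $(u_s,z(s))$ differ by a translation in $(x,\tau)$, and the following holds.
\begin{compactenum}[(i)]
\item As $x\to\infty$, $u_s$ converges to $\uT(\kappa^*(s)x+\varphi^*(s);\kappa^*(s),z(s))$, where $(\kappa^*,z)$ takes values in the interior of $K\times J$. As $x\to-\infty$, $\bu_s(x)$ converges to $\mathcal E(z(s))$, but not exponentially. Both limits are uniform in $s$.
\item For small $\eta>0$, the linearization $(v,\hat\mu)\mapsto\partial_u\mathcal F\,v+\hat\mu\,\partial_\mu\mathcal F$ at $u_s$ maps $\cosh(\eta x)\mathcal H(\R)\times\R$ onto $\cosh(\eta x)L^2$. Its kernel has the basis $(\partial_xu_s,0)$, $(\partial_\tau u_s,0)$, $(\partial_su_s,z'(s))$.
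\end{compactenum}
\end{Hypothesis}

Condition (ii) says that $\Wcu$ meets the stable manifold of the cylinder transversely once $\mu$ is added to the phase space. It permits folds $z'(s)=0$. The algebraic tail in (i) and the simple eigenvalue in Hypothesis~\ref{h:tur} are used implicitly in \cite{RS}. We lift $s$ and $\varphi^*$ to $\R$ and define the winding number $w\in\Z$ by $\varphi^*(s+2\pi)=\varphi^*(s)+2\pi w$.

\begin{Definition}[Defects Near the Loop]
A contact defect with parameters $(\mu,c)$ is \emph{$\delta$-close to the loop} if $|c|\leq\delta$ and, after a translation, there are $s_1,s_2,\theta$ and $L\geq1/\delta$ with $|\mu-z(s_i)|\leq\delta$ such that $\bu(x)$ lies within distance $\delta$
\begin{compactitem}
\item of $\bu_{s_1}(x)$ for $|x|\leq1/\delta$, and of $\mathcal R\Gamma_\theta\bu_{s_2}(2L-x)$ for $|x-2L|\leq1/\delta$;
\item of the Turing cylinder between these two intervals, and of $\mathcal E(\mu)$ for all other $x$.
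\end{compactitem}
\end{Definition}

We attach coordinates to such a defect. Fix $R_0$ so large that the three kernel elements in (ii) remain independent on $|x|\leq R_0$ for all $s$. Call $(u,\mu)$ \emph{centered at $(s,\theta)$} if $(u-\Gamma_\theta u_s,\mu-z(s))$ is orthogonal to their $\Gamma_\theta$-shifts in $L^2([-R_0,R_0]\times S^1)\times\R$. For small $\delta$, the Implicit Function Theorem fixes the translation and $(s_1,s_2,\theta,L)$ so that $(u,\mu)$ is centered at $(s_1,0)$ and $(u(2L-\cdot,\cdot),\mu)$ is centered at $(s_2,\theta)$. The choice is unique for $s_i\in S^1$, because the fronts are distinct and have no translation symmetry. As in the proofs in \cite{RS}, the \emph{phase offset} $\theta$ is the time shift between the two fronts.

Write $\kappa_i=\kappa^*(s_i)$ and $\varphi_i=\varphi^*(s_i)$. If we continue the stripe phase from $\kappa_1x+\varphi_1$ at the left end of the core, it is close to $2\pi n-\kappa_2(2L-x)-\varphi_2$ at the right end for some integer $n$. The coordinates $(s_1,s_2,n,\theta)$ are then unique up to the identifications
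\begin{equation}\label{e:id}
(s_1+2\pi,s_2,n+w,\theta)\sim(s_1,s_2,n,\theta)\sim(s_1,s_2+2\pi,n+w,\theta).
\end{equation}
It therefore suffices to consider $(s_1,s_2)\in Q:=[-2\pi,4\pi]^2$.

\begin{Theorem}[Classification of Contact Defects]\label{t:red}
Assume Hypotheses~\ref{h:osc}, \ref{h:tur} and~\ref{h:loop}. There are $\delta,\eta,n_0>0$ and functions $z_n\in C^4(Q\times S^1)$ for $n\geq n_0$ with the following properties.
\begin{compactenum}[(i)]
\item Each solution of
\begin{equation}\label{e:bif}
z_n(s_1,s_2,\theta)=z_n(s_2,s_1,-\theta)
\end{equation}
yields a contact defect with coordinates $(s_1,s_2,n,\theta)$, which depends continuously on them, and $\mu$ is the common value in \eqref{e:bif}. Conversely, every contact defect that is $\delta$-close to the loop is a translate of the defect obtained in this way from its coordinates.
\item The difference $z_n(s_1,s_2,\theta)-z(s_1)$ is $\bigo(1/n)$ and tends to zero in $C^4$. The differences $z_n(s_1,s_2,\theta)-z_n(s_1,s_2,0)$ and $z_n(s,s,\theta)-z(s)$ are $\bigo(\rme^{-\eta n})$ in $C^4$.
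\item With $\Delta=|\kappa_2-\kappa_1|$, the defects satisfy $\mu=z(s_i)+\bigo(\Delta/n+\rme^{-\eta n})$ and
\begin{align}
c&=-\frac1{2\pi n}\int_{\kappa_1}^{\kappa_2}d(\kappa,\mu)\,\rmd\kappa+\bigo\left(\frac{\Delta}{n^2}+\rme^{-\eta n}\right),\label{e:c}\\
2L&=(2\pi n-\varphi_1-\varphi_2)\,\frac{\int_{\kappa_1}^{\kappa_2}\kappa^{-1}d(\kappa,\mu)\,\rmd\kappa}{\int_{\kappa_1}^{\kappa_2}d(\kappa,\mu)\,\rmd\kappa}+\bigo(\Delta+\rme^{-\eta n}).\label{e:L}
\end{align}
The quotient is read as $1/\kappa_1$ if $\kappa_1=\kappa_2$.
\end{compactenum}
\end{Theorem}

In \cite{RS}, the drift along the cylinder is normalized to $\kappa_x=c$. This corresponds to $d=-\kappa$, and in that case \eqref{e:c} and \eqref{e:L} reduce to the formulas given there. For general $d$, both the speed and the width differ from those formulas at leading order.

\begin{Theorem}[Snakes, Tubes and Ladders]\label{t:diag}
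Under the same hypotheses, the following holds for all large $n$.
\begin{compactenum}[(i)]
\item Each $(s,s,n,\theta)$ with $\theta\in\{0,\pi\}$ belongs to a standing defect with $u(2L-x,\tau)=u(x,\tau+\theta)$, that is, to a target or a spiral. For each of the two values of $\theta$, these defects form $2|w|$ unbounded curves if $w\neq0$, and a stack of closed curves if $w=0$.
\item Let $\mathcal C$ be a compact arc in $\{z(s_1)=z(s_2)\}$ on which $z'(s_1)$ and $z'(s_2)$ never vanish simultaneously. Near $\mathcal C\times S^1$, the solutions of \eqref{e:bif} form a $C^4$ graph over this set, at distance $\bigo(1/n)$. If $\mathcal C$ lies in the diagonal, the distance and the speed are $\bigo(\rme^{-\eta n})$.
\item Let $z'(s_*)=0$ and $z''(s_*)\neq0$. On a neighborhood of $(s_*,s_*)$ that does not depend on $n$, there are $\theta$-dependent $C^1$ coordinates $(y_1,y_2)$ in which \eqref{e:bif} reads
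\[
y_1y_2=\beta_n(\theta),\qquad\text{where }\ \beta_n(-\theta)=-\beta_n(\theta)=\bigo(\rme^{-\eta n}).
\]
For $\theta\in\{0,\pi\}$, the symmetric branch has a nondegenerate fold in this neighborhood, and a branch of asymmetric defects crosses it at a pitchfork.
\item Let $|w|=1$, and let $z$ have exactly two critical points, both nondegenerate. For $\theta\in\{0,\pi\}$, each asymmetric branch joins a pitchfork on one snake to a pitchfork on the other. All defects with large $n$ lie in one connected set.
\end{compactenum}
\end{Theorem}

By (iii), a tube of rungs crosses the tube around a snake along a full circle only if $\beta_n\equiv0$. At every offset with $\beta_n(\theta)\neq0$, the pitchfork is imperfect.

\section{Proof of Theorem~\ref{t:red}}\label{s:red}

We will repeatedly use interpolation: if a function is $\bigo(\epsilon)$ and bounded in $C^r$, then its derivatives of order $j<r$ are $\bigo(\epsilon^{1-j/r})$ on a slightly smaller domain. In Banach spaces this follows by restricting to lines.

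\subsection{Passage Through the Core}

A \emph{chain} of $\nu$ steps is a sequence $(I_j,\vs_j,\vu_j)$, $0\leq j\leq\nu$, whose consecutive terms satisfy \eqref{e:cross} with a common $c$. We use $\mu=\mu_1$ in the first half of the steps and $\mu=\mu_2$ in the second half, and we use their mean in the middle step if $\nu$ is odd. Put $\xi_j=(\vs_j,\vu_{j+1})$. For a small fixed $\delta_1>0$, call the chain \emph{admissible} if $|c|\leq\delta_1$, $|\xi_j|\leq\delta_1$, and all wavenumbers lie in $K'$. Its \emph{data} are $\bd_1=(I_0,\vs_0,\mu_1)$ and $\bd_2=(I_\nu,\vu_\nu,\mu_2)$. We consider data with wavenumbers in $K$ and with $|\vs_0|,|\vu_\nu|,|\mu_1-\mu_2|\leq\delta_1$.

\begin{Lemma}[Passage]\label{l:pass}
Let $\delta_1$ be small and $\nu$ large. Each $\bd_1$ determines exactly one admissible half-infinite chain with $c=0$ and $\mu=\mu_1$, and the functions $Z(\bd_1):=\vu_0$ and $I_\infty(\bd_1):=\lim I_j$ are smooth. Each pair $(\bd_1,\bd_2)$ determines exactly one $c$ and one admissible chain of $\nu$ steps. The quantities $(\nu c,\vu_0,\vs_\nu)$ are smooth in the data, with bounds independent of $\nu$, and
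\begin{equation}\label{e:pass}
(\nu c,\vu_0,\vs_\nu)=\big(I_\infty(\bd_2)-I_\infty(\bd_1),Z(\bd_1),Z(\bd_2)\big)+\bigo(\epsilon),\qquad\epsilon=\frac{|I_\infty(\bd_2)-I_\infty(\bd_1)|}{\nu}+2^{-\nu}.
\end{equation}
Replacing $\vu_\nu$ by $\Gamma_\theta\vu_\nu$ changes these quantities to $(\nu c,\vu_0,\Gamma_\theta\vs_\nu)+\bigo(2^{-\nu})$.
\end{Lemma}

\begin{Proof}
Let $\jb=\min(j,\nu-1-j)$, and let $e_j,\Lambda_j$ be the values of $e,\Lambda$ in step $j$. For $\jb>0$ we have $|\xi_j|\leq\frac18\max(|\xi_{j-1}|,|\xi_{j+1}|)$. By induction on $\jb$, every admissible chain satisfies
\begin{equation}\label{e:dec}
|\xi_j|\leq\delta_18^{-\jb}.
\end{equation}
Summing the first equation in \eqref{e:cross} then gives $\nu|c|(1-C|c|)\leq|I_\nu-I_0|+C\delta_1$. Hence $|\nu c|\leq C_0$, where we take $C_0\geq2\sup|I_\nu-I_0|+1$ independent of $\nu$ and $\delta_1$.

The chain equations are equivalent to the fixed-point problem
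\begin{equation}\label{e:fp}
\nu c=I_\nu-I_0-\sum_{i<\nu}e_i,\qquad
I_j=I_0+\frac j\nu(I_\nu-I_0)+\sum_{i<j}e_i-\frac j\nu\sum_{i<\nu}e_i,\qquad
\xi_j=(\Lambda^\mathrm s_{j-1},\Lambda^\mathrm u_{j+1}),
\end{equation}
with the conventions $\Lambda^\mathrm s_{-1}=\vs_0$ and $\Lambda^\mathrm u_\nu=\vu_\nu$. Put $\|\xi\|=\max_j2^{\jb}|\xi_j|$. Consider the set on which $|\nu c|\leq C_0$, $\|\xi\|\leq\delta_1$, and the $I_j$ lie within a small fixed distance of the segment from $I_0$ to $I_\nu$. There $\sum|e_i|=\bigo(\delta_1+1/\nu)$. So the right-hand side of \eqref{e:fp} maps this set into itself, and the set contains every admissible chain.

The first two components of the map have Lipschitz constant $\bigo(\delta_1+1/\nu)$ in $(\nu c,I)$ and $\bigo(1)$ in $\xi$. The last has Lipschitz constant $\bigo(\delta_1)$ in $(\nu c,I)$ and $\frac14$ in $\xi$. The map therefore contracts uniformly in the norm $|\nu c|+\max|I_j|+C_1\|\xi\|$ if we first choose $C_1$ large, and then $\delta_1$ and $1/\nu$ small. Every derivative of $\Lambda_j$ and of $e_j-c^2e_1$ with respect to these variables and the data carries a factor $2^{-\jb}$. The sum of the terms $c^2e_1$ is $\bigo(1/\nu)$ together with its derivatives. So the map, and hence its fixed point, has derivatives bounded independently of $\nu$. The half-infinite problem is treated in the same way, with $\jb=j$ and $I_j=I_0+\sum_{i<j}e_i$.

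To prove \eqref{e:pass}, let $(\hat I^i_j,\hat\xi^i_j)$ be the half-infinite chains with data $\bd_i$, and put $\hat c=(I_\infty(\bd_2)-I_\infty(\bd_1))/\nu$. We build an approximate chain with speed $\hat c$. On the first half we use $\hat\xi^1_j$ and $\hat I^1_j+j\hat c$. On the second half we use the reflection of $\hat\xi^2$ and $\hat I^2_{\nu-j}-(\nu-j)\hat c$. By \eqref{e:dec}, the error in step $j$ is $\bigo(|\hat c|(1+\jb)8^{-\jb})$. There is an extra error $\bigo(\hat c^2)$ in each $I$-equation, and an extra error $\bigo(8^{-\nu/2})$ at the junction. Since $\nu\hat c$ is bounded, the residual in \eqref{e:fp} is $\bigo(\epsilon)$. The true chain is thus within $\bigo(\epsilon)$ of the approximate one.

For the last claim, apply $\Gamma_\theta$ to the second half of the true chain. By equivariance this creates an error only at the junction, and its weighted norm is $\bigo(2^{\nu/2}8^{-\nu/2})=\bigo(2^{-\nu})$.
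\end{Proof}

The graph of $Z$ is the intersection of the stable manifold of the cylinder with $\Sigma$. The linearized half-infinite problem is also a contraction with the weight $2^{-j}$. Hence the tangent space of the stable manifold consists of the data of the solutions of the linearized equation that are $\bigo(\rme^{\eta x})$, and this includes variations of $\mu$.

\subsection{The Fronts as Solutions of a Boundary-Value Problem}

Let $s$ range over a neighborhood of $[-2\pi,4\pi]$. Choose $R>R_0$ so that $\bu_s(x)$ lies well inside the neighborhood in Lemma~\ref{l:far} for $x\leq-R$. For a large integer $j_0$, let $x_*(s)>R_0+1$ be the point where $\bu_s$ crosses $\Sigma$ with lifted phase $2\pi j_0$. If $j_0$ is large enough, the front beyond $x_*(s)$ is a half-infinite chain with $|\xi_j|\leq\delta_1/2$.

For unknowns $x_*$, $u\in\mathcal H([-R,x_*])$ and $\bd=(I,v,\mu)$, consider
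\begin{equation}\label{e:bvp}
\mathcal F(u;\mu,c)=0,\quad\bu(-R)\in\Wcu(\mu,c),\quad\bu(x_*)=\Sigma(I,v,v';\mu,c),\quad(u,\mu)\text{ is centered at }(s,\theta).
\end{equation}
The free endpoint is handled by stretching $x$ to the right of $R_0$. For $c=0$ and $v'=Z(\bd)$, the front $(\Gamma_\theta u_s,z(s))$ solves \eqref{e:bvp}, and we claim that the linearization there is invertible.

Omit the centering conditions first. By the descriptions of the two tangent spaces, elements of the kernel correspond, by extension to $\R$, to elements of the kernel in Hypothesis~\ref{h:loop}(ii). The variation of $x_*$ accounts for the direction of the flow. For surjectivity, remove the boundary inhomogeneities by subtracting a function with prescribed Cauchy data. Extend the remaining right-hand side by zero and solve on $\R$ using (ii). The restriction of this solution satisfies the homogeneous boundary conditions. The three centering conditions remove the three-dimensional kernel, which proves the claim. The inverse is bounded uniformly in $(s,\theta)$ by compactness. Conversely, invertibility implies (ii), since the trichotomies allow us to solve the inhomogeneous equation on each of the two half-lines.

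\begin{Lemma}[Robustness]\label{l:open}
Hypotheses~\ref{h:osc}, \ref{h:tur} and~\ref{h:loop} persist under small perturbations of $(D,f)$. The loop keeps its winding number and depends smoothly on additional parameters.
\end{Lemma}

\begin{Proof}
The oscillation persists because its multiplier is simple. The patterns persist because $\mathcal L$ is invertible on even periodic functions. The double zero exponents are enforced by translation and reflection symmetry, and the remaining local conditions are open. The loop persists by the Implicit Function Theorem applied to \eqref{e:bvp}, and its tail remains algebraic by the remark after Lemma~\ref{l:far}.
\end{Proof}

\subsection{Matching}

Since $m$ is odd, for each $n$ we can choose $j_0$ among $m$ fixed consecutive large integers so that $\nu=(n-2j_0)/m$ is an integer. Suppose that $|z(s_1)-z(s_2)|<\delta_1/2$. We couple two copies of \eqref{e:bvp}, with unknowns $(x_i,u_i,\bd_i)$, by setting
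\begin{equation}\label{e:couple}
(s,\theta,c,v')=(s_1,0,c,\vu_0)\ \text{ for } i=1,\qquad(s,\theta,c,v')=(s_2,\theta,-c,\vs_\nu)\ \text{ for } i=2 .
\end{equation}
Here $c$, $\vu_0$ and $\vs_\nu$ are the functions of $(\bd_1,\bd_2)$ from Lemma~\ref{l:pass}.

By \eqref{e:pass} and interpolation, this system converges in $C^2$ as $n\to\infty$ to two uncoupled copies of the front problem. For large $n$, it therefore has exactly one solution in a fixed neighborhood of the pair of fronts. The derivatives of this solution in $(s_1,s_2,\theta)$ are bounded uniformly in $n$; we use here that the fronts are smooth in $\tau$. Its distance from the pair of fronts is $\bigo(\epsilon_0)$, where
\[
\epsilon_0=\frac{\Delta+|z(s_1)-z(s_2)|}{n}+2^{-\nu}.
\]
Define $z_n(s_1,s_2,\theta):=\mu_1$. If we reverse the chain, exchange the two halves and apply $\Gamma_{-\theta}$, we obtain a solution for $(s_2,s_1,-\theta)$. By uniqueness, $\mu_2=z_n(s_2,s_1,-\theta)$. We extend $z_n$ to $Q\times S^1$ by multiplying $z_n-z(s_1)$ by an even cutoff function of $z(s_1)-z(s_2)$. For large $n$, this creates no new solutions of \eqref{e:bif}.

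Equation \eqref{e:bif} says that $\mu_1=\mu_2$. In that case $u_1$, the chain and the reflection of $u_2$ solve the same equation and have matching Cauchy data. Together with the backward orbits in $\Wcu$, they form a solution on $\R$. It converges to the wave train at both ends, by Hypothesis~\ref{h:loop}(i) and the remark after Lemma~\ref{l:far}. It is thus a contact defect, and it has the prescribed coordinates by construction.

We next prove (ii). We have $z_n-z(s_1)=\bigo(\epsilon_0)$, which is $\bigo(1/n)$ everywhere and $\bigo(2^{-\nu})$ on the diagonal. Take the solution for $\theta=0$ and apply $\Gamma_\theta$ to $u_2$ and $\bd_2$. By the last claim of Lemma~\ref{l:pass}, the result solves the problem with offset $\theta$ up to $\bigo(2^{-\nu})$. So $z_n$ varies with $\theta$ by $\bigo(2^{-\nu})$. Interpolation gives the statements in $C^4$.

\subsection{Speed, Width and Completeness}

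If $\mu_1=\mu_2=\mu$, then $z(s_1)-z(s_2)=\bigo(\epsilon_0)$, and hence $\epsilon_0=\bigo(\Delta/n+2^{-\nu})$. This gives the estimate for $\mu$. Moreover, $I_\infty(\bd_i)=I(\kappa_i,\mu)+\bigo(\epsilon_0)$. Formula \eqref{e:c} now follows from \eqref{e:pass} and $m\nu=n-2j_0$.

The width is $2L=x_1+x_2+\sum_j\ell_j$, where $\ell_j$ is the length of step $j$. We evaluate the sum on the approximate chain in the proof of Lemma~\ref{l:pass}, which costs $\bigo(n\epsilon_0)$. Let $\bar\kappa_j$ be the wavenumber at which $I=I_\infty(\bd_1)+j\hat c$. Then $\sum2\pi m/\bar\kappa_j$ is a Riemann sum. Up to $\bigo(\Delta+n\epsilon_0)$, it equals $2\pi(n-2j_0)$ times the quotient in \eqref{e:L}. On half $i$ of the chain, $\ell_j-2\pi m/\bar\kappa_j$ differs by $\bigo(\epsilon_0)$ from $\ell^i_{\jb}-2\pi m/\kappa_i$, where $\ell^i_j$ are the step lengths of the front $u_{s_i}$. By the definition of the asymptotic phase,
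\[
x_*(s_i)+\sum_{j\geq0}\left(\ell^i_j-\frac{2\pi m}{\kappa_i}\right)=\frac{2\pi j_0-\varphi_i}{\kappa_i},
\]
and the series converges exponentially. Since $1/\kappa_i$ differs from the quotient in \eqref{e:L} by $\bigo(\Delta)$, adding these contributions gives \eqref{e:L}.

It remains to prove the converse in (i). Take a sequence of centered defects that are $\delta$-close to the loop with $\delta\to0$. Then $n\to\infty$. By interior parabolic estimates, a subsequence converges in $\mathcal H$, on compact intervals around each interface, to a front. Lemma~\ref{l:far}(i) gives the boundary conditions at $-R$. Any sequence of translates based in the core, at increasing distance from both interfaces, has a subsequence that converges to a solution on the cylinder, that is, to a Turing pattern. Hence, far along the sequence, the defect crosses $\Sigma$ once in each period of the core, and every $m$th crossing from $x_1$ onward defines an admissible chain of $\nu$ steps. By the uniqueness statements in Lemmas~\ref{l:cross} and~\ref{l:pass}, the defect solves \eqref{e:bvp}--\eqref{e:couple} with $\mu_1=\mu_2$. It lies in the neighborhood where the solution is unique, so it is the defect we constructed. This proves Theorem~\ref{t:red}.

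\section{Proof of Theorem~\ref{t:diag}}\label{s:diag}

Let $G_n(s_1,s_2,\theta)=z_n(s_1,s_2,\theta)-z_n(s_2,s_1,-\theta)$. This function changes sign under $(s_1,s_2,\theta)\mapsto(s_2,s_1,-\theta)$, and it converges to $z(s_1)-z(s_2)$ in $C^4$.

For $s_1=s_2$ and $\theta\in\{0,\pi\}$, we have $G_n=0$. The symmetry used in the matching step then maps the solution to itself, so $c=-c$ and $u_2=\Gamma_\theta u_1$. By \eqref{e:id}, $(s+2\pi,s+2\pi,n+2w)\sim(s,s,n)$. The symmetric curves are therefore labeled by $n$ modulo $2w$, which proves (i).

On $\mathcal C$, the gradient of $z(s_1)-z(s_2)$ does not vanish. Moreover, $G_n$ is $\bigo(1/n)$ on $\mathcal C\times S^1$ and $\bigo(\rme^{-\eta n})$ on the diagonal. The Implicit Function Theorem and \eqref{e:c} give (ii).

In the situation of (iii), $z(s_1)-z(s_2)$ has a nondegenerate saddle at $(s_*,s_*)$. The Morse lemma with the parameter $\theta$ gives $G_n=y_1y_2-\beta_n(\theta)$ on a fixed neighborhood, where $-\beta_n(\theta)$ is the unique critical value of $G_n(\cdot,\cdot,\theta)$ there. The symmetry of $G_n$ makes $\beta_n$ odd. Since $\beta_n(0)=0$, Theorem~\ref{t:red}(ii) makes it exponentially small. For $\theta\in\{0,\pi\}$, the zero set consists of two crossing curves. One is the diagonal, and the other is mapped to itself by the exchange of $s_1$ and $s_2$, so the crossing is a pitchfork. Along the diagonal, $\mu$ is $C^2$-close to $z(s)$ and thus has a nondegenerate extremum.

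For (iv), let $s_+<s_-<s_++2\pi$ be the points where $z$ attains its maximum and minimum. Modulo $2\pi$ and reflection, the off-diagonal part of $\{z(s_1)=z(s_2)\}$ is one arc from $(s_+,s_+)$ to $(s_-,s_--2\pi)$. By \eqref{e:id}, $(s_-,s_--2\pi,n)\sim(s_-,s_-,n+w)$. So, by (ii) and (iii), each rung joins a snake to the one on which $n$ has the opposite parity. In particular, the defects with $\theta=0$ and large $n$ lie in one connected set. A defect outside the neighborhoods in (iii) is joined to this set by varying $\theta$ along the graph in (ii). A defect inside one of them can leave it along the curve $y_1y_2=\beta_n(\theta)$. This proves Theorem~\ref{t:diag}.

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

Both examples lead to ODEs of the form $\mathbf y_x=\mathcal J\mathbf y+\varepsilon F(\mathbf y,\varepsilon)$ with $\rme^{2\pi\mathcal J}=1$. We use classical averaging \cite{hale,fenichel}. After a change of coordinates that respects the symmetries and is $\bigo(\varepsilon)$-close to the identity, $\rme^{-\mathcal Jx}\mathbf y$ solves an equation in $X=\varepsilon x$ that differs from the averaged equation by $\bigo(\varepsilon)$, together with its derivatives in $\mathbf y$ and in parameters. Center manifolds and normally hyperbolic manifolds, their stable and unstable manifolds, and transverse intersections of these therefore persist, and they move by $\bigo(\varepsilon)$ in $C^r$.

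\subsection{The Asymptotic States}

Write $S=|A|^2$. At the oscillation $(\rme^{\rmi\Omega t},0,0)$, the linearization is block diagonal. In amplitude and phase, the $A$-block is triangular with eigenvalues $-k^2$ and $-k^2-4-2\varepsilon\mu$. The $(U,V)$-block has trace $-1-\varepsilon^2-5k^2<0$ and determinant $4(k^2-1)^2+4\varepsilon^2(1+k^2)>0$. The wave trains satisfy $k^2=(1-S)(3S-1+\varepsilon\mu)$ and $\omega=\Omega+\gamma(1-S)(2-3S)$, so that $\omega_\mathrm{nl}(k)=\Omega-\gamma k^2/(2+\varepsilon\mu)+\bigo(k^4)$. The oscillation is thus stable, and Hypothesis~\ref{h:osc} holds for $\gamma>0$ with $\omega_0=\Omega$.

For stationary $(U,V)$, put $P=2V-U$ and define $a,b\in\C$ by $\varepsilon a=2(V-\rmi V_x)$ and $\rmi\varepsilon^2b=P-\rmi P_x$. With $\sigma=1-2S$, the last two equations of \eqref{e:ex} become $V_{xx}+V=P$ and $P_{xx}+P=\varepsilon^2\sigma U-U^3$. Equivalently,
\begin{equation}\label{e:ab}
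a_x=\rmi a+\varepsilon(b-\bar b),\qquad b_x=\rmi b-\varepsilon(\sigma\hat U-\hat U^3),\qquad\hat U:=U/\varepsilon=\Re a+\varepsilon\Im b .
\end{equation}
For constant $\sigma=\pm1$, the averaged equation for $(a,b)=\rme^{\rmi x}(B,B_X)$ is
\begin{equation}\label{e:gl}
B_{XX}+\tfrac12\sigma B-\tfrac38|B|^2B=0.
\end{equation}
For $\sigma=1$ it has the solutions $B=\rho\rme^{\rmi(qX+\varphi)}$ with $\rho^2=\frac43(1-2q^2)$. For $|q|\leq\frac14$, they form a normally hyperbolic cylinder with normal exponents $\pm\sqrt{1-6q^2}$. We choose the perturbed cylinder to be invariant under $\mathcal R$. Each orbit on it rotates, and so meets both curves of fixed points of $\mathcal R$. The cylinder therefore consists of even periodic orbits with wavenumbers $\kappa=1+\varepsilon q+\bigo(\varepsilon^2)$ and two hyperbolic Floquet multipliers. Together with $A=0$, these are our Turing patterns.

The linearization about them is again block diagonal. The zeroth-order coefficient in the $A$-block has real part $-1+\varepsilon\mu+U<-\frac12$, so this block is stable. For the other block we use its skew-gradient structure, as in \cite{yanagida}. With $\mathcal L_0=\partial_x^2+3+\varepsilon^2-3U^2$, the Bloch eigenvalue problem is
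\[
\lambda\tilde U=\mathcal L_0\tilde U-4\tilde V,\qquad\lambda\tilde V=4(\partial_x^2-1)\tilde V+4\tilde U .
\]
It implies $\Im\lambda\,(\|\tilde U\|^2-\|\tilde V\|^2)=0$. If $\Re\lambda\geq0$ and $\lambda\neq0$, the second equation gives $\|\tilde V\|<\|\tilde U\|$, so $\lambda$ is real. Then $\tilde U$ lies in the kernel of $\mathcal K_\lambda=\lambda-\mathcal L_0+16(\lambda+4-4\partial_x^2)^{-1}$, and $\mathcal K_\lambda>\mathcal K_0$ for $\lambda>0$. The operator $\mathcal K_0=(1+\partial_x^2)^2(1-\partial_x^2)^{-1}+\bigo(\varepsilon^2)$ is positive at the Bloch wavenumber $\kappa/2$. It has no kernel at Bloch wavenumbers outside $\kappa\Z$, because the nontrivial multipliers are hyperbolic. By continuity, $\mathcal K_0\geq0$. So $\lambda=0$ is the only spectrum in the closed right half-plane.

Finally, the adjoint null vector is $(U_x,-V_x)$, and $\|U_x\|^2-\|V_x\|^2>0$ because $V_x=(1-\partial_x^2)^{-1}U_x$. Hence the zero eigenvalue is algebraically simple, and Hypothesis~\ref{h:tur} holds.

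\subsection{The Loop for $\gamma=0$}

We replace $A$ by $\rme^{\rmi\tau}A$, which removes the term $\rmi\Omega A$, and look for $\tau$-independent solutions. For $\gamma=0$ and real $A$, we have to solve \eqref{e:ab} together with
\[
A_{xx}+A(1-A^2)\big(3A^2-1+\varepsilon(\mu+\hat U)\big)=0.
\]
The sets $\mathcal M_-=\{A=1,\ A_x=0\}$ and $\mathcal M_+=\{A=A_x=0\}$ are invariant, and the flows on them do not depend on $\mu$. At $\varepsilon=0$ they are normally hyperbolic and carry a rigid rotation. They are connected by the orbits
\[
A^2=S_0(x):=\tfrac12(1-\tanh x),\qquad(a,b)(x)=\rme^{\rmi x}\mathbf y,\qquad\mathbf y\in\C^2.
\]
We place the section $A^2=\frac12$ at $x=0$. By \cite{fenichel}, the unstable manifold of $\mathcal M_-$ and the stable manifold of $\mathcal M_+$ meet it in graphs of $A_x$ over $\mathbf y=(a,b)(0)$, for $\mathbf y$ in any fixed ball. These graphs and the base points $\mathbf y_\mp=\mathbf y+\bigo(\varepsilon)$ of the corresponding fibers are smooth in $(\mathbf y,\mu,\varepsilon)$.

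The function $A_x^2-A^2(1-A^2)^2$ vanishes on $\mathcal M_\pm$ and has derivative $-2\varepsilon AA_x(1-A^2)(\mu+\hat U)$. Integrating along both manifolds, we find that the distance between the graphs is $\varepsilon$ times a nonzero multiple of
\begin{equation}\label{e:mel}
\int_\R S_0(1-S_0)^2\big(\mu+\Re(a(0)\rme^{\rmi x})\big)\,\rmd x+\bigo(\varepsilon)=\frac14\left[\mu+\frac{\pi/2}{\sinh(\pi/2)}\Re\left(\Big(1+\frac\rmi2\Big)a(0)\right)\right]+\bigo(\varepsilon).
\end{equation}
Here we used $S_0'=-2S_0(1-S_0)$, which turns $\int S_0(1-S_0)^2\rme^{\rmi kx}\,\rmd x$ into the Beta integral
\[
\frac12\int_0^1S^{-\rmi k/2}(1-S)^{1+\rmi k/2}\,\rmd S=\frac14\Big(1+\frac{\rmi k}2\Big)\frac{\pi k/2}{\sinh(\pi k/2)}.
\]

We obtain a front if \eqref{e:mel} vanishes, $\mathbf y_-$ lies in the unstable manifold of the origin in $\mathcal M_-$, and $\mathbf y_+$ lies in the stable manifold of the cylinder in $\mathcal M_+$. As $\varepsilon\to0$, these two manifolds converge to those of \eqref{e:gl} with $\sigma=-1$ and $\sigma=1$, respectively. Put $\rho=|B|$. On the first limit, the conserved quantity $\Im(\bar BB_X)$ vanishes and $\rho_X=\rho(\frac12+\frac3{16}\rho^2)^{1/2}$. The second is a graph of $\rho_X$ over $(\rho,\arg B,\Im(\bar BB_X))$, which is given by $\rho_X=(1-\frac34\rho^2)/\sqrt3$ where the last coordinate vanishes. The first expression increases with $\rho$, the second decreases, and they agree at $\rho^2=\frac13$. So the two limits meet transversely along a circle.

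Since \eqref{e:mel} determines $\mu$ regularly, we obtain a loop of transverse fronts for small $\varepsilon>0$. We parametrize it by $s=\arg a(0)$. Then, in $C^r$,
\begin{equation}\label{e:z}
a(0)=\frac{\rme^{\rmi s}}{\sqrt3}+\bigo(\varepsilon),\qquad z(s)=-\mu_*\cos\big(s+\arctan\tfrac12\big)+\bigo(\varepsilon).
\end{equation}
Different values of $s$ give different orbits. As $a(x)\neq0$ for $x\geq0$, the asymptotic phase has the same degree as $\arg a(0)$, so $w=1$.

\subsection{Contact Fronts for $\gamma>0$}

We fix $\varepsilon$ and allow complex $A$. At $\gamma=0$, the imaginary part of the linearized $A$-equation decouples. All of its solutions grow at most linearly as $x\to-\infty$, so they are tangent to the center-unstable manifold of the circle $\{|A|=1,\ A_x=a=b=0\}$. The intersection is therefore still transverse in the complex ODE, and the loop persists for small $\gamma$. We choose $\gamma_0(\varepsilon)$ so small that \eqref{e:z} remains valid.

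Transversality is equivalent to Hypothesis~\ref{h:loop}(ii) restricted to $\tau$-independent functions \cite{palmer}. The linearization decouples in Fourier modes $\rme^{\rmi l\tau}$. After conjugation with the weight, it acts on mode $l$ as $D\partial_x^2-\rmi l\Omega$ plus terms of order at most one whose coefficients are bounded independently of $\varepsilon$, $\gamma$ and $\Omega$. The inverse of $D\partial_x^2-\rmi l\Omega$ has norm $\bigo(|l\Omega|^{j/2-1})$ from $L^2$ to $H^j$ for $j=0,1,2$. For $\Omega\geq\Omega_0$, a Neumann series thus inverts all modes $l\neq0$ with the bounds required in $\mathcal H$. This proves (ii).

It remains to show that the fronts converge algebraically to the oscillation. The flux $\Phi=\Im(\bar AA_x)$ satisfies
\[
\Phi_x=-\gamma S(1-S)(2-3S).
\]
We choose the center manifold inside the invariant subspace $U=V=0$ and use $\Phi$ as a coordinate on it. Since $S-1=\bigo(\Phi^2)$ there, we have $\Phi_x=\bigo(\Phi^2)$ and $|A|_{xx}=\bigo(\Phi^3)$. The equation for $|A|$ then gives $1-S=\Phi^2/(2+\varepsilon\mu)+\bigo(\Phi^3)$, so that
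\[
\Phi_x=\frac{\gamma\Phi^2}{2+\varepsilon\mu}\,(1+\bigo(\Phi)).
\]
We therefore need the base point of the front to have positive flux. Along the front, $\Phi\to0$ as $x\to\infty$, and the front approaches the orbit of its base point exponentially as $x$ decreases. Hence the flux of the base point at $x=-R$ is
\begin{equation}\label{e:flux}
\gamma\left(\int_{-R}^\infty S(1-S)(2-3S)\,\rmd x+\bigo(\rme^{-\eta R})\right).
\end{equation}
If we let first $\gamma\to0$ and then $R\to\infty$, the bracket tends to $\frac12\int_0^1(2-3S)\,\rmd S+\bigo(\varepsilon)=\frac14+\bigo(\varepsilon)$, uniformly in $s$. It is thus positive for a fixed large $R$ and all small $\gamma$. This completes the verification of Hypothesis~\ref{h:loop}.

By \eqref{e:z}, $z$ has exactly two critical points, and both are nondegenerate. Theorems~\ref{t:red} and~\ref{t:diag} now give (i)--(iv), except for the claim on the speed of the rungs. For this, note that
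\[
H=\tfrac12U_x^2+\tfrac12(3+\varepsilon^2\sigma)U^2-\tfrac14U^4-4UV-2V_x^2+2V^2
\]
satisfies $H_x=\frac12\varepsilon^2\sigma_xU^2$ and vanishes at $x=-\infty$. Since $\sigma=\tanh x$ to leading order, its value on the selected Turing pattern is
\[
\frac{\varepsilon^4}6\int_\R\frac{\cos^2(x+s)}{\cosh^2x}\,\rmd x+\bigo(\varepsilon^5)=\frac{\varepsilon^4}6\left(1+\frac\pi{\sinh\pi}\cos2s\right)+\bigo(\varepsilon^5).
\]
This value depends only on $\kappa^*(s)$. The rung passes through $s_{1,2}=-\arctan\frac12\pm\frac\pi4+\bigo(\varepsilon)$, where $\cos2s_1-\cos2s_2=\frac85+\bigo(\varepsilon)$. So $\kappa_1\neq\kappa_2$ there. Since $d\neq0$, formula \eqref{e:c} shows that $nc$ has a nonzero limit. All properties we have used persist by Lemma~\ref{l:open}, which proves Theorem~\ref{t:ex}.

\section{Proof of Theorem~\ref{t:two}}\label{s:two}

It suffices to find one two-component system that satisfies the three hypotheses with $w=1$ and with $z$ not constant. These properties are open by Lemma~\ref{l:open}, so they then hold for nearby polynomial systems as well. Theorem~\ref{t:diag}(i) and Theorem~\ref{t:red}(ii) give the four branches, with $\mu_-=\min z$ and $\mu_+=\max z$. By Sard's theorem, almost every $\mu\in(\mu_-,\mu_+)$ is a regular value of $z$, and it has at least two preimages. Near any pair of preimages, equal or not, the equations $z_n(s_1,s_2,\theta)=z_n(s_2,s_1,-\theta)=\mu$ can be solved for $(s_1,s_2)$ for all $\theta$ and all large $n$.

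\subsection{A Loop Near a Turing--Hopf Point}

Consider
\[
u_t=Du_{xx}+Mu+\varepsilon^2g(u;\mu),\qquad D=\begin{pmatrix}1&0\\0&3\end{pmatrix},\qquad M=\begin{pmatrix}3&-4\\3&-3\end{pmatrix}.
\]
The matrix $M-k^2D$ has determinant $3(k^2-1)^2$ and trace $-4k^2$. The right and left null vectors of $M-D$ are $e_\mathrm T=(2,1)$ and $\psi_\mathrm T=(3,-2)$. Let $\zeta:\R^2\to\C$ be the real-linear isomorphism with $\zeta(Mu)=\rmi\sqrt3\,\zeta(u)$ and $\zeta(e_\mathrm T)=1$. The coefficient $d_\mathrm H$ of $\zeta(u)$ in $\zeta(Du)$ has real part $\frac12\operatorname{tr}D=2$.

For $\varepsilon=c=0$ and $\omega=\sqrt3$, the center eigenspace of \eqref{e:F} has dimension eight. It consists of the $\tau$-independent data and of Jordan blocks of length two in the modes $\rme^{\pm\rmi\tau}$. Let $\omega=\sqrt3+\varepsilon^2\omega_1$. Since the nonlinearity carries the factor $\varepsilon^2$, the center manifold theorem \cite{mielke} gives a smooth invariant manifold that respects the symmetries and is $\bigo(\varepsilon^2)$-close to any prescribed ball in this eigenspace. Its normal directions are hyperbolic, so we can check the conditions on imaginary exponents and on transversality in the reduced ODE.

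For the temporal mean $(U,V)$ of $u$, we use the coordinates $a=V-\rmi V_x$ and $2\rmi\varepsilon b=P-\rmi P_x$, where $P=2V-U$. For the Hopf mode we use $(A,A_x/\varepsilon)$. Then
\begin{equation}\label{e:zeta}
\zeta(u)=A\rme^{\rmi\tau}+\Re a+\bigo(\varepsilon).
\end{equation}
As in \eqref{e:ab}, we find $a_x=\rmi a+\varepsilon(b-\bar b)+\bigo(\varepsilon^2)$ and $b_x=\rmi b-\frac\varepsilon6\psi_\mathrm T\cdot\bar g+\bigo(\varepsilon^2)$, where $\bar g$ is the temporal mean of $g$. With $a=B\rme^{\rmi x}$, the averaged system is
\begin{equation}\label{e:avg}
d_\mathrm HA_{XX}+\langle\rme^{-\rmi\tau}\zeta(g)\rangle=\rmi\omega_1A,\qquad6B_{XX}+\langle\rme^{-\rmi x}\psi_\mathrm T\cdot g\rangle=0,
\end{equation}
where the brackets are means over $(x,\tau)$.

Take $\zeta(g)=\sum g_{jk}\zeta^j\bar\zeta^k$, summed over $j+k\in\{1,3\}$, and write $\psi_\mathrm T\cdot g=\Re(\alpha\zeta(g))$ with $\alpha\in\C\setminus\{0\}$. The two means in \eqref{e:avg} are
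\begin{gather*}
A\left[g_{10}+g_{21}|A|^2+\tfrac12(3g_{30}+2g_{21}+g_{12})|B|^2\right],\\
\tfrac12B\,\Re\left(\alpha\left[g_{10}+g_{01}+2(g_{21}+g_{12})|A|^2+\tfrac34(g_{30}+g_{21}+g_{12}+g_{03})|B|^2\right]\right).
\end{gather*}
Choosing $g_{10},g_{21},g_{01},g_{12},g_{30},g_{03}$ in this order, we can give the six coefficients any values. We choose them so that \eqref{e:avg} becomes
\begin{equation}\label{e:cgl}
\begin{aligned}
A_{XX}+(1+\mu-|A|^2-3|B|^2)A+\rmi\gamma(1+\mu-|A|^2-6|B|^2)A&=\rmi\omega_1A/d_\mathrm H,\\
B_{XX}+(1-|B|^2-3|A|^2)B&=0 .
\end{aligned}
\end{equation}
We take $\mu$ near zero, fix a small $\gamma>0$, and then let $\varepsilon$ be small.

The averaged kinetics $A_T=d_\mathrm H(1+\rmi\gamma)(1+\mu-|A|^2)A$ have the normally hyperbolic circle of equilibria $|A|^2=1+\mu$. This gives a homogeneous oscillation with a simple multiplier and with $\omega_1=\bigo(\varepsilon)$. In \eqref{e:cgl} with $\omega_1=0$, this circle has a double zero eigenvalue and is otherwise hyperbolic. The wave trains of \eqref{e:cgl} satisfy $\omega_1=\gamma|d_\mathrm H|^2k^2/(2-\gamma\Im d_\mathrm H)$. So Hypothesis~\ref{h:osc} holds.

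The solutions $A=0$, $B=\sqrt{1-q^2}\,\rme^{\rmi(qX+\varphi)}$ with $|q|\leq\frac14$ form a normally hyperbolic cylinder. It yields even Turing patterns as in Section~\ref{s:ex}. The adjoint null vector is odd, because $\mathcal L$ is invertible on even functions. It therefore converges to $\psi_\mathrm T\sin\varphi$ as $\varepsilon\to0$, after normalization. Since $\psi_\mathrm T\cdot e_\mathrm T=4\neq0$, Hypothesis~\ref{h:tur} holds.

For $\mu=\gamma=\omega_1=0$ and real $(A,B)$, each of $A\pm B$ solves $y_{XX}+y-y^3=0$. This gives the domain wall of \cite{MNT},
\[
A_0=\tfrac12\big(1-\tanh(X/\sqrt2)\big),\qquad B_0=1-A_0 .
\]
By the same decoupling, the real part of the linearization is self-adjoint with kernel spanned by $(A_0',B_0')$. The Melnikov integral for $\mu$ is $\int A_0A_0'\,\rmd X=-\frac12\neq0$. The imaginary parts decouple. All solutions of the one for $A$ are tangent to the center-unstable manifold at $-\infty$, and all solutions of the one for $B$ are tangent to the stable manifold of the cylinder at $+\infty$. With $\mu$ included, the two manifolds thus meet transversely along the translates and phase rotations of the wall.

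This intersection persists for small $\gamma$ and then for small $\varepsilon$. We remove the translations in $x$ and $\tau$ by requiring $A(0)=\frac12$. What remains is a loop with $a(0)$ close to $\frac12\rme^{\rmi s}$, so that $w=1$.

The tail is treated as in \eqref{e:flux}. For \eqref{e:cgl}, the center flow is $\Phi_X=-\gamma\Phi^2(1+\bigo(\Phi))/(1+\mu)$, so the base point needs negative flux. Using $A_0'=-\sqrt2A_0B_0$, we find that its flux divided by $\gamma$ is close to
\[
\int_\R A_0^2(1-A_0^2-6B_0^2)\,\rmd X=\frac1{\sqrt2}\int_0^1(7A^2-5A)\,\rmd A=-\frac1{6\sqrt2}<0 .
\]
For fixed $\gamma$, both signs persist for small $\varepsilon$. So Hypothesis~\ref{h:loop} holds.

\subsection{Pinning}

If $z$ is not constant, we are done. Suppose that it is constant. By Hypothesis~\ref{h:loop}(ii), $\partial_u\mathcal F$ then has a one-dimensional cokernel at each $u_s$. It is spanned by an exponentially decaying adjoint solution $\psi_s$, which we normalize by $\iint\psi_s\cdot\partial_\mu\mathcal F=1$. We add a small multiple of a smooth function $f_1(u)$ to the nonlinearity. By Lemma~\ref{l:open} the loop persists, and the first variation of $z$ is
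\begin{equation}\label{e:var}
\dot z(s)=-\iint\psi_s\cdot\big(f_1(u_s)-\dot\omega_0\,\partial_\tau u_s\big)\,\rmd x\,\rmd\tau,
\end{equation}
where $\dot\omega_0$ is the first variation of the frequency. It suffices to find $f_1$ for which $\dot z$ is not constant.

Let $e_0=(2,3)$, so that $\psi_\mathrm T\cdot e_0=0$. Choose $\chi\in(0,\frac\pi2)$ with $\Re(d_\mathrm H^{-1}\rme^{\rmi\chi}\zeta(e_0))\neq0$, and choose a compact interval $\mathcal Y\subset(\cos\chi,1)$ with nonempty interior. These choices do not depend on $\gamma$ and $\varepsilon$, which we take small in terms of them. We set
\[
y(u)=\Re(\rme^{\rmi\chi}\zeta(u)),\qquad f_1(u)=\vartheta(y(u))\,e_0,\qquad\vartheta\in C_c^\infty(\operatorname{int}\mathcal Y).
\]
Then \eqref{e:var} takes the form $\dot z(s)=\int\vartheta(y)\varrho_s(y)\,\rmd y$. The function $\varrho_s$ is the density of the push-forward of $-e_0\cdot\psi_s\,\rmd x\,\rmd\tau$ under $y\circ u_s$, plus a term that comes from $\dot\omega_0$. The latter is continuous on $\mathcal Y$, because the critical values of $y$ along the oscillation are close to $\pm1$. We show that $\varrho_s$ depends on $s$ by locating its discontinuities.

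By \eqref{e:zeta}, up to small errors,
\[
y\circ u_s=A_0(X)\cos(\tau+\chi+\arg A)+B_0(X)\cos\chi\,\cos(\arg a).
\]
Fix a large $X_0$. For $X>X_0$, the values of $y\circ u_s$ lie below $\mathcal Y$. For $X<-X_0$, $|\partial_\tau(y\circ u_s)|$ is bounded below on the preimage of $\mathcal Y$. Since $\psi_s$ decays exponentially, this region contributes a continuous density. For $|X|\leq X_0$, the approximation holds in $C^2$ with respect to $(x,\tau)$, the phase $\arg a$ increases at a rate close to one, and $A$, $A_0$, $B_0$ vary slowly. So $y\circ u_s$ has finitely many critical points there, and all are nondegenerate. Those with values in $\mathcal Y$ are maxima, with values near $A_0+B_0\cos\chi$, and saddles, with values near $A_0-B_0\cos\chi$.

It follows that $\varrho_s$ is continuous on $\mathcal Y$ except at finitely many critical values. By the Morse lemma, a saddle with value $y_0$ contributes a multiple of $\log|y-y_0|$ plus a continuous function. A maximum contributes a jump, whose size is a positive multiple of $e_0\cdot\psi_s$ at that point.

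We claim that these jumps are nonzero and have the same sign. Along the front, the tangent bundle of the eight-dimensional center manifold has an invariant hyperbolic complement, which is $\bigo(\varepsilon^2)$-close to the spectral complement of the center eigenspace. The covector defined by $\psi_s$ annihilates this complement, because it is bounded. On the tangent bundle it is the decaying adjoint solution of the reduced ODE. After rescaling, it is therefore close to the adjoint solution $(A_0',B_0')$ of \eqref{e:cgl}, rotated by the phases of $A$ and $a$. A forcing in the direction $e_0$ enters the first equation of \eqref{e:cgl} through $d_\mathrm H^{-1}\rme^{-\rmi\tau}\zeta(e_0)$, and it does not enter the second, because $\psi_\mathrm T\cdot e_0=0$. Using interior estimates for the adjoint equation, we conclude that a nonzero constant multiple of $e_0\cdot\psi_s$ is uniformly close to
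\[
A_0'(X)\,\Re\big(d_\mathrm H^{-1}\rme^{-\rmi(\tau+\arg A)}\zeta(e_0)\big)\qquad\text{for }|X|\leq X_0 .
\]
At a maximum, $\tau+\arg A$ is close to $-\chi$. The claim now follows from $A_0'<0$ and the choice of $\chi$. A logarithm cannot cancel a jump, so $\varrho_s$ is discontinuous at the value of each maximum.

Finally, follow one maximum as $s$ runs through $\R$. Since $w=1$, it moves by one stripe for each turn of the loop, so it traverses the region $|X|\leq X_0$. Its value changes continuously from near $\cos\chi$ to near $1$. Thus every interior point of $\mathcal Y$ is a discontinuity of $\varrho_s$ for some $s$, while each $\varrho_s$ has only finitely many discontinuities. Hence $\varrho_s$ depends on $s$, and $\dot z$ is not constant for some $\vartheta$. This proves Theorem~\ref{t:two}.

\section{Discussion}\label{s:disc}

We have shown that the snaking of contact defects predicted in \cite{tzou,RS} occurs in open sets of reaction-diffusion systems, and we have described all contact defects near a transverse loop of fronts. Several questions remain.

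\paragraph{The Brusselator.} Theorems~\ref{t:red} and~\ref{t:diag} allow $\mu$ to be a diffusion ratio, so they apply to the Brusselator once a loop of fronts is known. Section~\ref{s:two} indicates that near the Turing--Hopf point this is a question about one front of an amplitude ODE. Showing that $z$ is not constant for this particular nonlinearity seems to require exponential asymptotics or a time-periodic version of \cite{BDL}.

\paragraph{Splitting of the pitchforks.} We have shown that $\beta_n$ is odd and exponentially small, but we have not computed it. We expect that it is typically proportional to $\sin\theta$ at leading order. The tubes would then merge into a smooth surface.

\paragraph{Source defects.} For sources, the frequency is selected along with $\mu$, and the analogue of \eqref{e:bif} has two components. This suggests that sources snake but have no rungs when the loop is embedded in the $(\mu,\omega)$-plane.

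\paragraph{Stability.} Both asymptotic states of \eqref{e:ex} are stable, and its standing defects are relative equilibria of the phase symmetry. The system is therefore a natural test case for the stability of snaking contact defects, which remains open.

\end{document}
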